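\documentclass[12pt,oneside,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.0cm,right=3.0cm,top=2.0cm,bottom=2.0cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Noronha's Question and the Bochner Technique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Deng's theorem that a closed, locally
conformally flat, scalar-flat $4$-manifold with $\pi_2\neq0$ is covered,
up to homothety, by $\mathbb H^2\times S^2$. We obtain a parallel
$2$-form on the universal cover from the maximum principle, the
Hahn--Banach theorem, and a rounding argument for cochains. The analysis
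is linear, and no Kleinian groups, minimal surfaces, or Ricci flow are
involved.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Locally conformally flat
manifolds, scalar-flat metrics, Bochner technique, parallel forms,
rigidity.}

\tableofcontents

\section{Introduction}

On a locally conformally flat (LCF) $4$-manifold, the curvature term in
the Weitzenb\"ock formula for $2$-forms is a multiple of the scalar
curvature. If the manifold is closed and scalar-flat, its harmonic
$2$-forms are therefore parallel. Noronha \cite{Nor93} shows that such a
manifold is locally homothetic to $\mathbb H^2\times S^2$ when it is not
flat and $b_2>0$, and she asks whether $\pi_2\neq0$ leads to the same
conclusion. The difficulty is that an essential $2$-sphere need not be
detected by real cohomology. Deng \cite[Theorem~5.3]{Den25} settles the
question as follows. All manifolds in this paper are connected.

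\begin{maintheorem}[Deng]\label{A}
Suppose that a closed $4$-manifold $M^4$ with $\pi_2(M^4)\neq0$ carries
an LCF metric $g$ with $\mathrm{Sc}_g\equiv0$. Then, for some constant
$\lambda>0$, the rescaled universal cover
$(\widetilde M,\lambda\tilde g)$ is isometric to
$(\mathbb H^2\times S^2,g_H\oplus g_{st})$.
\end{maintheorem}

Our purpose is to prove Theorem~\ref{A} with textbook tools. It is the
last of the three independent theorems in the introduction of
\cite{Den25}; the other two, on volume comparison and on fiber bundles,
are not considered here.

Two routes to Theorem~\ref{A} are available. Deng embeds $\widetilde M$
in $S^4$ by the Schoen--Yau Liouville theorem \cite{SY88,LUY24}. He then
shows that the limit set is a round circle, using the dimension bound of
Schoen and Yau, the finiteness theorem of Chang, Qing, and Yang
\cite{CQY04}, and Kapovich's rigidity theorem \cite{Kap09}. The theorem
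also follows from recent work of Cao and Li \cite[Theorem~1.3]{CL26},
although it is not stated there. Building on the Ricci flow analysis of
Micallef and Wang \cite[Theorem~4.10]{MW93}, they obtain a classification
by which a closed, oriented, scalar-flat LCF $4$-manifold is flat, is
locally homothetic to $\mathbb H^2\times S^2$, or admits another metric
of positive isotropic curvature. In the last case $\pi_2=0$, by the
theorem of Micallef and Moore \cite{MM88} on minimal $2$-spheres.

We use none of these results. Instead, we prove directly that
$\widetilde M$ carries a parallel $2$-form. Write the Hodge Laplacian on
$2$-forms as $\Delta=\nabla^*\nabla+\mathcal R$, where $\mathcal R$ is
the Weitzenb\"ock curvature endomorphism. Under the hypotheses of
Theorem~\ref{A}, one has $\mathcal R=0$.

\begin{maintheorem}\label{B}
Let $(M^n,g)$, $n\geq4$, be a closed Riemannian manifold with
$\mathcal R\geq0$ on $2$-forms. If
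$H_{n-2}(\widetilde M;\mathbb Z)\neq0$, then $(\widetilde M,\tilde g)$
carries a nonzero parallel $2$-form.
\end{maintheorem}

The proof has three steps. Suppose that there is no such form. First,
the maximum principle gives $\|\phi\|_\infty\leq A\|\Delta\phi\|_\infty$
for bounded $2$-forms on $\widetilde M$. Second, by duality, every
compactly supported closed $2$-form has a summable primitive. Third, a
summable real primitive of an integral $2$-cocycle can be rounded to an
integral primitive with finite support. Hence
$H^2_c(\widetilde M;\mathbb Z)=0$, and this group is isomorphic to
$H_{n-2}(\widetilde M;\mathbb Z)$. Theorem~\ref{A} follows from
Theorem~\ref{B} by a short computation with the Ricci tensor.

The ingredients have precedents. Elworthy, Li, and Rosenberg
\cite{ELR98} relate the positivity of $\mathcal R$ to bounded and $L^2$
harmonic forms on universal covers. The rounding step is a discrete
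coarea argument, and reflects the principle that real and integral
fillings are equally efficient in codimension one \cite{Fed74}. Bader
and Sauer \cite[Section~3]{BS24} prove a version of this principle for
$1$-cochains on finite complexes, by linear programming, and combine it
with Poincar\'e duality to study cycles of codimension two. The
description of LCF K\"ahler surfaces needed at the end is due to Tanno
\cite{Tan72}; we include a proof in the scalar-flat case. Our
contribution is to combine these ideas so that the Bochner technique
detects $\pi_2$.

\paragraph*{Organization of the Paper.}
Section~\ref{s2} constructs the summable primitives. Section~\ref{s3}
rounds them and proves Theorem~\ref{B}. Section~\ref{s4} proves
Theorem~\ref{A} and records a consequence for isotropic curvature.

\section{Bounded forms and summable primitives}\label{s2}

Let $(M^n,g)$ be a closed Riemannian manifold, and let $\Gamma$ be the
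deck group of $\widetilde M$. We use the nonnegative Laplacian
$\Delta=dd^*+d^*d$, so that a harmonic $2$-form $\phi$ satisfies the
Bochner formula
\begin{equation}\label{bochner}
-\tfrac12\Delta|\phi|^2=|\nabla\phi|^2+\langle\mathcal R\phi,\phi\rangle .
\end{equation}

Fix a smooth triangulation of $M$ and lift it to $\widetilde M$. Let
$K\subset\widetilde M$ be the union of one lift of each closed simplex
of $M$, and let $U$ be a relatively compact open neighborhood of $K$.
The sets $\gamma K$, $\gamma\in\Gamma$, cover $\widetilde M$. Since
$\Gamma$ acts properly discontinuously, the sets $\gamma U$ have bounded
overlap, and a compact set meets only finitely many of them.

We need only the standard interior regularity theory of $\Delta$. A
distribution $\omega$ with $\Delta\omega$ smooth is smooth, and every
smooth $2$-form $\phi$ satisfies
\begin{align}
\|\phi\|_{C^1(\gamma K)}
&\leq C\Bigl(\sup_{\gamma U}|\phi|+\sup_{\gamma U}|\Delta\phi|\Bigr),
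\label{E1}\\
\|\phi\|_{C^2(\gamma K)}
&\leq C\int_{\gamma U}|\phi|\,dv
\qquad\text{if }\Delta\phi=0\text{ on }\gamma U.
\label{E2}
\end{align}
The constant $C$ does not depend on $\gamma$, because $\Gamma$ acts by
isometries. We write $\|\cdot\|_\infty$ for the supremum norm on
$\widetilde M$.

\begin{lemma}\label{sup}
Assume that $\mathcal R\geq0$ and that $\widetilde M$ has no nonzero
parallel $2$-form. Then there is a constant $A>0$ such that
\[
\|\phi\|_\infty\leq A\|\Delta\phi\|_\infty
\]
for every bounded smooth $2$-form $\phi$ on $\widetilde M$.
\end{lemma}

\begin{proof}
Otherwise there are smooth $2$-forms $\phi_j$ with
$\|\phi_j\|_\infty=1$ and $\|\Delta\phi_j\|_\infty\to0$. After pulling
back each $\phi_j$ by a deck transformation, we may assume that
$\max_K|\phi_j|\to1$. By \eqref{E1}, the derivatives $\nabla\phi_j$ are
uniformly bounded, so a subsequence converges locally uniformly to a
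form $\phi$. It satisfies $\Delta\phi=0$ as a distribution and is
therefore smooth. Moreover, $|\phi|\leq1$ on $\widetilde M$, with
equality at some point of $K$.

By \eqref{bochner}, the function $|\phi|^2$ is subharmonic. The strong
maximum principle gives $|\phi|\equiv1$, and then \eqref{bochner} gives
$\nabla\phi=0$. This contradicts the assumption.
\end{proof}

The dual of this estimate solves the equation $\Delta\omega=\alpha$ in
$L^1$.

\begin{proposition}\label{primitive}
Under the assumptions of Lemma~\ref{sup}, every closed, compactly
supported smooth $2$-form $\alpha$ on $\widetilde M$ can be written as
$\alpha=d\beta$, where $\beta$ is a smooth $1$-form with
\[
\sum_{\gamma\in\Gamma}\ \sup_{\gamma K}|\beta|<\infty .
\]
\end{proposition}

\begin{proof}
Let $\Omega^2_c$ be the space of compactly supported smooth $2$-forms on
$\widetilde M$, with the norm $\|\cdot\|_\infty$. By Lemma~\ref{sup},
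\[
\Bigl|\int_{\widetilde M}\langle\alpha,\phi\rangle\,dv\Bigr|
\leq A\,\|\alpha\|_{L^1}\,\|\Delta\phi\|_\infty
\qquad(\phi\in\Omega^2_c).
\]
Thus $\Delta\phi\mapsto\int\langle\alpha,\phi\rangle\,dv$ is a
well-defined bounded linear functional on the subspace
$\Delta(\Omega^2_c)\subset\Omega^2_c$. The Hahn--Banach theorem extends
it to a bounded linear functional $\omega$ on $\Omega^2_c$. This is a
distribution with $\Delta\omega=\alpha$, so it is given by a smooth
$2$-form. The norm of the functional is then $\int|\omega|\,dv$, and
hence $\omega\in L^1$.

For all but finitely many $\gamma$, the form $\omega$ is harmonic on
$\gamma U$. Estimate \eqref{E2} and the bounded overlap of the sets
$\gamma U$ give
\begin{equation}\label{sum}
\sum_{\gamma\in\Gamma}\|\omega\|_{C^2(\gamma K)}<\infty .
\end{equation}
In particular, $\beta:=d^*\omega$ has the required summability.

It remains to show that
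\[
\eta:=\alpha-d\beta=d^*d\omega
\]
vanishes. The first expression shows that $d\eta=0$. The second shows
that $d^*\eta=0$ and, by \eqref{sum}, that $\eta$ is bounded. So $\eta$
is a bounded harmonic $2$-form, and Lemma~\ref{sup} gives $\eta=0$.
\end{proof}

\section{The topology of the universal cover}\label{s3}

The primitive in Proposition~\ref{primitive} need not have compact
support. Integrality allows us to remove its tail. Below, cochains are
simplicial, $\delta$ is the coboundary operator, and each edge has a
fixed orientation.

\begin{lemma}\label{round}
Let $X$ be a countable, simply connected simplicial complex. Let $b$ be
a real $1$-cochain on $X$ such that $\sum_e|b(e)|<\infty$ and $\delta b$
is integer-valued. Then $\delta b=\delta c$ for some integer-valued
$1$-cochain $c$ with finite support.
\end{lemma}

\begin{proof}
The reduction of $b$ modulo $\mathbb Z$ is a cocycle, and
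$H^1(X;\mathbb R/\mathbb Z)=0$. Hence there is a function $u$ from the
vertices of $X$ to $\mathbb R/\mathbb Z$ such that
\[
u(y)=u(x)+b(e)\quad\text{in }\mathbb R/\mathbb Z
\]
for every edge $e=(x,y)$. Associate with $e$ the arc
\[
I_e:=\{u(x)+t\,b(e):0\leq t\leq1\}\subset\mathbb R/\mathbb Z,
\]
whose length is at most $|b(e)|$. Choose a finite set $F$ of edges with
$\sum_{e\notin F}|b(e)|<1$. The arcs $I_e$ with $e\notin F$ cannot cover
the circle. After adding a constant to $u$, we may assume that none of
them contains $0$.

Let $f(x)\in[0,1)$ be the representative of $u(x)$, and set
$c:=b-\delta f$. Then $c$ is integer-valued and $\delta c=\delta b$. If
$e=(x,y)\notin F$, the closed interval between $f(x)$ and $f(x)+b(e)$
contains no integer, so it lies in $(0,1)$. Thus $f(x)+b(e)$ is the
representative of $u(y)$ in $[0,1)$, which means that $c(e)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
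Suppose that $\widetilde M$ has no nonzero parallel $2$-form. Since
$\widetilde M$ is simply connected, it is orientable, and Poincar\'e
duality \cite[Theorem~3.35]{Hat02} gives
\[
H_{n-2}(\widetilde M;\mathbb Z)\cong H^2_c(\widetilde M;\mathbb Z).
\]
The right-hand side is computed by finitely supported cochains of the
lifted triangulation. We show that it vanishes.

Let $a$ be a finitely supported integral $2$-cocycle. Denote by
$\mathcal I$ the map from forms to real cochains given by integration
over simplices. By de Rham's theorem with compact supports, $\mathcal I$
induces an isomorphism from the cohomology of compactly supported forms
to that of finitely supported real cochains. Hence
\[
a=\mathcal I\alpha+\delta b_0
\]
for a closed form $\alpha\in\Omega^2_c$ and a finitely supported real
$1$-cochain $b_0$. Write $\alpha=d\beta$ as in
Proposition~\ref{primitive}, and set $b:=\mathcal I\beta+b_0$. Stokes'
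theorem gives $a=\delta b$.

Every edge of $\widetilde M$ is a translate of one of finitely many
edges in $K$. If $L$ is the total length of these edges, then
\[
\sum_e\Bigl|\int_e\beta\Bigr|
\leq L\sum_{\gamma\in\Gamma}\ \sup_{\gamma K}|\beta|<\infty .
\]
Thus Lemma~\ref{round} applies to $b$, and $a=\delta c$ for a finitely
supported integral cochain $c$. Therefore
$H_{n-2}(\widetilde M;\mathbb Z)=0$, contrary to the hypothesis.
\end{proof}

\begin{remark}
The exponent $1$ is essential, which explains why we do not use $L^2$
Hodge theory. On $\mathbb H^2$, a compactly supported $2$-form of
integral $1$ represents a generator of $H^2_c(\mathbb H^2;\mathbb Z)$.
It has a primitive that equals $d\theta/2\pi$, in polar coordinates
$(r,\theta)$, outside a disc. Since $|d\theta|=1/\sinh r$, this
primitive belongs to $L^p$ for every $p>1$.
\end{remark}

\section{Rigidity of scalar-flat LCF $4$-manifolds}\label{s4}

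In dimension $4$, the Weitzenb\"ock formula for $2$-forms reads
\begin{equation}\label{weitz}
\Delta=\nabla^*\nabla+\frac{\mathrm{Sc}_g}{3}-2W,
\end{equation}
where $W$ is the Weyl tensor acting on $2$-forms; see \cite{Bou81}. For
an LCF metric, both the Weyl tensor and the Cotton tensor vanish. If in
addition $\mathrm{Sc}_g\equiv0$, then \eqref{weitz} gives
$\mathcal R=0$, and the vanishing of the Cotton tensor becomes
\begin{equation}\label{codazzi}
(\nabla_u\mathrm{Ric})(v,w)=(\nabla_v\mathrm{Ric})(u,w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
By the Hurewicz theorem,
$H_2(\widetilde M;\mathbb Z)\cong\pi_2(\widetilde M)\cong\pi_2(M)\neq0$.
Since $\mathcal R=0$, Theorem~\ref{B} provides a nonzero parallel
$2$-form on $\widetilde M$. As $\pi_2(\widetilde M)\neq0$, the universal
cover is not Euclidean space. Lemma~\ref{product} below now gives the
conclusion.
\end{proof}

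\begin{lemma}[cf.\ \cite{Tan72}]\label{product}
Let $(X^4,h)$ be a complete, simply connected, scalar-flat LCF manifold
with a nonzero parallel $2$-form. Then either $(X,h)$ is isometric to
$\mathbb E^4$, or $(X,\lambda h)$ is isometric to
$(\mathbb H^2\times S^2,g_H\oplus g_{st})$ for some constant
$\lambda>0$.
\end{lemma}

\begin{proof}
Orient $X$. The self-dual and anti-self-dual parts of the given form are
parallel, and one of them is nonzero. A constant multiple of that part
equals $e^1\wedge e^2+e^3\wedge e^4$ in a suitable orthonormal coframe
at each point. It therefore defines a parallel orthogonal complex
structure $J$. Thus $h$ is K\"ahler, and
$\mathrm{Ric}(Jv,w)=-\mathrm{Ric}(v,Jw)$.

Set $T(u,v,w):=(\nabla_u\mathrm{Ric})(v,w)$. Differentiating the last
identity gives $T(u,Jv,w)=-T(u,v,Jw)$. By \eqref{codazzi}, the tensor
$T$ is totally symmetric, so moving $J$ from any argument to any other
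changes its sign. Three such moves give
\[
T(Ju,v,w)=-T(u,Jv,w)=T(u,v,Jw)=-T(Ju,v,w).
\]
Hence $T=0$. The Ricci endomorphism is thus parallel. It is also
trace-free and commutes with $J$, so its eigenvalues are
$-\lambda,-\lambda,\lambda,\lambda$ for a constant $\lambda\geq0$.

If $\lambda=0$, then $\mathrm{Ric}=0$ and $W=0$, so $(X,h)$ is flat and
isometric to $\mathbb E^4$. If $\lambda>0$, the two eigenspaces are
orthogonal parallel distributions of rank $2$. By the de Rham
decomposition theorem, $(X,h)$ is the Riemannian product of two
complete, simply connected surfaces tangent to them. Their Gauss
curvatures are $-\lambda$ and $\lambda$, and multiplying $h$ by
$\lambda$ turns these into $-1$ and $1$.
\end{proof}

In dimension $4$, nonnegative (respectively, positive) isotropic
curvature is equivalent to $\mathrm{Sc}_g/6-W\geq0$ (respectively,
$>0$); see \cite{MW93}. By \eqref{weitz}, these are the conditions
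$\mathcal R\geq0$ and $\mathcal R>0$. Theorem~\ref{B} therefore also
recovers the four-dimensional case of the vanishing theorem of Micallef
and Moore \cite{MM88}, without harmonic maps.

\begin{corollary}
Let $(M^4,g)$ be a closed manifold whose isotropic curvature is
nonnegative everywhere and positive at some point. Then $\pi_2(M^4)=0$.
\end{corollary}

\begin{proof}
A parallel $2$-form $\phi$ on $\widetilde M$ is harmonic, so
$\mathcal R\phi=0$. It vanishes at a point where $\mathcal R>0$, and
hence everywhere. Theorem~\ref{B} and the Hurewicz theorem give
$\pi_2(M)\cong H_2(\widetilde M;\mathbb Z)=0$.
\end{proof}

\begin{remark}
Deng's method also treats closed scalar-flat LCF manifolds $M^{2m}$ with
$H_m(\widetilde M;\mathbb Z)\neq0$ \cite[Section~5]{Den25}.
Lemma~\ref{round} is specific to $1$-cochains, and our argument does not
give that extension for $m\geq3$.
\end{remark}

\addcontentsline{toc}{section}{\refname}
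\end{document}
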